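# The wall problem among convex obstacles has randomized competitive ratio Θ(√n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wall problem, in which a robot must reach a line at distance $n$ through unknown convex obstacles that it discovers by touch. Strategies are compared by their competitive ratio: the expected distance walked, divided by the length of a shortest path. To our knowledge, the best published bounds for randomized strategies are $O(n^{3/4})$ and $\Omega(\log\log n)$.

We close this gap. We design a randomized strategy with ratio $O(\sqrt n)$, and we prove that every randomized strategy has ratio $\Omega(\sqrt n)$, even when all obstacles are parallelograms. Hence randomization, which breaks the $\sqrt n$ barrier for axis-parallel rectangles, cannot break it for convex obstacles.

*Keywords:* Wall problem; Robot navigation; Online algorithms; Competitive analysis

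## 1 Introduction

The *wall problem* goes back to the article of Papadimitriou and Yannakakis [13] that also defined the Canadian Traveller Problem. Its present form is due to Blum, Raghavan and Schieber [8]. A point robot starts at the origin and has to reach the line $x=n$, called the *wall*. The plane contains convex obstacles, each holding a disc of diameter 1. The robot has no map and learns of an obstacle only by touching it.

For axis-parallel rectangles, the optimal deterministic ratio is $\Theta(\sqrt n)$ [8, 13]. Both the power of randomization and the case of general convex obstacles were left open in [8]. Berman *et al.* [5] showed that randomization helps for rectangles, with ratio $O(n^{4/9}\log n)$. For convex obstacles, Berman and Karpinski [6] obtained the randomized ratio $O(n^{3/4})$. The lower bound for randomized strategies is $\Omega(\log\log n)$, by Karloff, Rabani and Ravid [11]. We determine the order of the randomized ratio for convex obstacles.

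**Our results and outline.** Section 2 fixes the model. Section 3 proves the upper bound.

**Theorem 1.** *There is a randomized strategy with competitive ratio $O(\sqrt n)$ for the wall problem among convex obstacles.*

Parts of our strategy resemble the *exponential balancing* of Beaudou *et al.* [2] for the Canadian Traveller Problem on outerplanar graphs. It builds on doubling for linear search [1, 3], and a related technique has since been used on grids [4]. In [2], attempts with growing budgets leave from a common source, chords allow the two sides of the graph to be compared, and the process restarts whenever the source can be moved forward.

Our strategy has loose analogues of these three ingredients, with heights in the role of sides. However, a convex scene has no ready-made chords: changing height may be expensive and may push the robot away from the wall. We show that, in suitable units, a change of height $r$ has amortized cost $O(\sqrt n\,r^{5/4})$. We then organize the attempts in random tournaments, so that small changes of height are rare enough for these costs to be summable. The mixture of tournaments of all sizes is inspired by Hyperband [12].

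Section 4 shows that this ratio is optimal.

**Theorem 2.** *Every randomized strategy for the wall problem has competitive ratio $\Omega(\sqrt n)$, even if all obstacles are parallelograms.*

Here, $O(n)$ layers of bricks fan out into exponentially many layers while remaining expensive to cross. This makes room for a recursive instance with copies placed in series, as in the weighted lower bound of [2]. The analysis of that instance uses a random imbalance argument known from server problems [7, 9, 11].

| Obstacles and strategies | upper bound | lower bound |
|---|---|---|
| axis-parallel rectangles, deterministic | $O(\sqrt n)$ [8] | $\Omega(\sqrt n)$ [13] |
| axis-parallel rectangles, randomized | $O(n^{4/9}\log n)$ [5] | $\Omega(\log\log n)$ [11] |
| convex, randomized (earlier work) | $O(n^{3/4})$ [6] | $\Omega(\log\log n)$ [11] |
| convex, randomized | $\boxed{O(\sqrt n)}$ | $\boxed{\Omega(\sqrt n)}$ |

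*Table 1: Published bounds for the wall problem and, in boxes, the new ones.*

## 2 Definitions and first observations

### 2.1 Geometric preliminaries

A *scene* is a finite set of convex polygons, the *obstacles*, with disjoint interiors. A path is *free* if it avoids these interiors. As usual, the robot can thus pass between obstacles that touch. It knows its coordinates, senses the edges it touches, and can follow the boundary of an obstacle.

A point $p$ has abscissa $x(p)$ and height $y(p)$. The *vertical length* of a path is $\int|dy|$, and its *gain* is its final abscissa minus its initial one. The *range* of an obstacle is the open interval of heights of its interior. Its *left side* is the graph $x=f(y)$ of a convex function.

A *station* on an obstacle $O$ is a point of its left side with height in its range. A robot moving right is stopped exactly at stations, and we then say that it *hits* $O$. A *forward walk* alternates rightward horizontal segments with walks on the boundary of the obstacle just hit.

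The first part of the next lemma is the ordering theorem of Guibas and Yao [10].

**Lemma 3.** *Let $e$ be a point in no obstacle's interior. The interiors of the obstacles and the set $\{e\}$ can be ranked so that, whenever a horizontal line meets two of them, the left one has the smaller rank. Along a forward walk, the ranks of the obstacles hit never decrease.*

*Proof.* Two disjoint convex sets appear in the same order on every horizontal line meeting both. Suppose that this relation has a cycle. In a shortest one, take a set whose heights have the least supremum. Some horizontal line meets this set and both of its neighbours in the cycle, so the set can be skipped, a contradiction.

Now suppose that the robot moves right from a boundary point $q$ of $O$ and hits $O'\ne O$. An interior point of $O$ close to $q$ has an interior point of $O'$ to its right. So $O'$ has the larger rank. ∎

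In particular, the stations on a horizontal line have the same order by rank as by abscissa. Therefore **a forward walk between two stations of equal height has nonnegative gain**.

### 2.2 Problem definition and competitive analysis

**Definition 4 (Wall problem).**

*Input:* a number $n\ge1$ and a hidden scene in which every obstacle contains a disc of diameter 1, and no obstacle has $s=(0,0)$ in its interior.

*Objective:* walk along a free path from $s$ to the line $x=n$, with minimum length.

Let $d_{\rm opt}$ be the length of a shortest such path. A randomized strategy has ratio $c(n)$ if its expected length is at most $c(n)\,d_{\rm opt}$ on every scene.

Put $\omega=10^{-6}$ and $N=n/\omega$. Given a guess $D\ge n$ for $d_{\rm opt}$, we apply the map $(x,y)\mapsto(\omega x/n,\omega y/D)$. In the resulting *normalized scene*, the wall is $x=\omega$ and every obstacle has a horizontal chord of length at least $1/N$. Real lengths are at most $D/\omega$ times normalized lengths.

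Suppose that $D\ge d_{\rm opt}$. Then a free path $\gamma$ of vertical length at most $\omega$ joins $s$ to a point $e$ of the wall. Apply Lemma 3 with this point. Let $O_1,O_2,\dots$ be the obstacles ranked before $e$, in order, and call the others *late*. We may assume that the rightward ray from $s$ hits an obstacle. Obstacles ranked before that one are never hit.

**Lemma 5.** *Each $O_i$ not ranked before the first obstacle hit can be given a height $y_i\in[-\omega,\omega]$ outside its range, so that $\sum_i|y_{i+1}-y_i|\le\omega$.*

*Proof.* Let $U_i$ be the open set of points whose rightward ray meets the interior of one of $O_1,\dots,O_i$. It contains $s$ but not $e$. Let $q_i$ be the first point of $\gamma$ outside $U_i$, and put $y_i=y(q_i)$. The sets $U_i$ increase, so the points $q_i$ appear in order on $\gamma$. This gives both bounds.

Suppose that $y_i$ is in the range of $O_i$. Since $q_i\notin U_i$, it lies to the right of the interior of $O_i$, and so do the points of $\gamma$ just before it. These points are in $U_i$, so some $O_j$ with $j\le i$ lies to the right of $O_i$. This contradicts Lemma 3. ∎

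We call $y_i$ the *guide* of $O_i$ and of its stations. The *progress* from a station on $O_i$ to a station on $O_j$, with $j\ge i$, is $\sum_{i\le a<j}|y_{a+1}-y_a|$. The progress to a late obstacle or to the wall is $+\infty$. Progress bounds the displacement of the guide, and any progress larger than $\omega$ is infinite. The robot knows neither guides nor progress.

## 3 Competitive ratio O(√n) for convex obstacles

We work in a normalized scene, with the parameters
$$\Lambda=10^4,\quad k=1000,\quad m=920,\quad A=12\cdot16^k,\quad T=2^{14+m}16^k,\quad r_\ell=\frac{16^{\ell-k}}{5\Lambda^2N}.$$
The integers $k$ and $m$ are chosen to satisfy
$$21^m\ge16^{k+1}\qquad\text{and}\qquad 2^{20}(m+1)^3\le2^{k-m}.\tag{1}$$
If the robot touches the wall, every running procedure ends there at once.

### 3.1 Presentation of the strategy

**1. Climbing a potential.** A *climb* takes place in a horizontal strip. It uses a potential $\psi=x+\varphi(y)$, where $\varphi$ is quadratic, $\varphi''=\kappa>0$, and $|\varphi'|\le2$ on the strip. It also uses a threshold $\theta\in(0,1]$ such that $\eta:=4\theta^2/\kappa\le1/(2N)$.

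The robot repeatedly moves right until it hits an obstacle $O$ at a point $p$.

- If $\psi$ increases from $p$ at rate at least $\theta$ per unit of height in one direction along the left side, the robot follows that direction to the end of the left side.
- Otherwise, it follows the boundary of $O$ clockwise until $\psi=\psi(p)+\eta$.

The climb stops as soon as the boundary of the strip is reached.

**2. Changing height.** A *transfer of radius $r$* takes the robot to a horizontal line at distance at most $r$. Up to translation and reflection, the line is $y=0$ and the robot is below it. For $h=2r,\ 16\cdot2r,\ 16^2\cdot2r,\dots$, the robot climbs in the strip $-h\le y\le0$ with
$$\psi_h=x+(2-h^{1/4})\,y+\tfrac12h^{-3/4}y^2,\qquad \theta_h=2^{-6}\min\{h^{1/4},\,N^{-1/2}h^{-3/8}\}.$$
If the climb ends at $y=-h$, the next one starts. Once at $y=0$, the robot moves right to a station.

**3. Balancing at low levels.** A *step of level $\ell$* has *radius* $r=r_\ell$. It starts and ends at stations on the same line $y=c$.

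For $0\le\ell<k$, the step is a sequence of *attempts*. In an attempt starting at $(x_0,c)$, a *goal* is a point with $x-3|y-c|\ge x_0+4r$.

Each hit offers two *routes*. The upper route goes up the left side to its end, and then continues along the boundary as long as the edges satisfy $dx\ge\Lambda|dy|$. The lower route is symmetric.

- If a route starts with $dx\ge6|dy|$, the hit is *slanted* and the robot takes that route.
- Otherwise, it explores the two routes alternately with doubling budgets, until it reaches the end of one. At the $j$-th hit of the attempt, the first budget is $2^{-j}r$.

It then moves right to the next hit. The attempt stops when the robot meets a goal or has walked distance $\Lambda r$. A transfer of radius $\max\{r,|y-c|\}$ brings it back to $y=c$. A new attempt starts if a goal was met. Otherwise the step ends.

**4. Balancing at high levels.** Let $\ell\ge k$, and put $\rho_i=r_{\ell-k+i}$ for $0\le i\le m$. An *$i$-call at height $z$* consists of a transfer to $y=z$, a step of radius $\rho_i$, and a transfer back to $y=c$. Both transfers have radius $2r$. *Tournaments* from a station $p$ on $y=c$ are defined recursively.

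- A $0$-tournament draws a *label* $z$ uniformly in $[c-2r,c+2r]$ and makes a $0$-call at height $z$.
- An $(i+1)$-tournament runs 32 independent $i$-tournaments, all from $p$. It keeps one that ends furthest right and inherits its label $z$. From that end, it makes an $(i+1)$-call at height $z$.

The robot returns to $p$, and then goes to the end of the winner, by retracing kept calls. Thus each call is walked at most $2m+1$ times.

A *round* runs an $i$-tournament from the current station, where $i\in\{0,\dots,m\}$ is drawn with probability $\pi_i$ proportional to $32^{-i}$. Note that $32^{-i}/2\le\pi_i\le32^{-i}$.

**5. Moving the source.** A *trial* starting at abscissa $x_0$ consists of $T$ consecutive rounds. If some call ends beyond abscissa $x_0+Ar$, the trial is *interrupted* and ends at that point. Otherwise it is *complete*. A step of level $\ell\ge k$ runs consecutive trials until the complete ones outnumber the interrupted ones.

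**6. A full run.** The robot moves right from $s$ to a station and performs one step, of the least level with $r_\ell>\omega$. It then transfers to $y=2\omega$ and to $y=-2\omega$, both times with radius $4\omega$.

In every procedure, the end is joined to the start by a forward walk. Hence steps, calls, rounds and trials all have nonnegative gain.

### 3.2 Competitive analysis

We first bound the cost of changing height.

**Lemma 6.** *A climb that changes $\psi$ by $\Delta$ has length at most $16(\Delta+2\eta)/\theta$. In particular, $\Delta+2\eta\ge0$.*

*Proof.* A horizontal segment increases $\psi$ by its length. Let $F(y)$ be the value of $\psi$ on the left side of the obstacle $O$ that is hit. The function $F(y)-\kappa y^2/2$ is convex.

In the first case of the rule, convexity gives $d\psi\ge\theta|dy|$ all along the arc. Therefore $|dx|+|dy|\le d\psi+3|dy|\le4\,d\psi/\theta$.

In the second case, both one-sided derivatives of $F$ at $y(p)$ lie in $(-\theta,\theta)$. So every point of $O$ at height $y(p)+u$ satisfies
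$$\psi\ \ge\ \psi(p)-\theta|u|+\kappa u^2/2\ \ge\ \psi(p)-\eta/8.$$
The right end of a horizontal chord of length $1/N$ or more thus has $\psi\ge\psi(p)+\eta$, so the point sought exists.

Put $b=\eta/\theta$. Until this point is reached, the inequality above gives $|u|\le b$, and then $|x-x(p)|\le\eta+2b\le3b$. A convex arc inside this box has length at most $16b=16\eta/\theta$. Only the last such arc can be cut short, and it then lowers $\psi$ by at most $\eta/8$. Summing gives the bound.

The climb terminates, because the first case leads to an obstacle of larger rank and the second increases $\psi$ by $\eta$. ∎

**Lemma 7.** *There is a constant $C_1$ with the following property. A transfer of radius $r\in[r_0,10^{-3}]$ that starts at abscissa at least $-10^{-3}$ has gain $g\ge-3r$ and length at most $C_1\sqrt N\,(g+4r)^{5/4}$.*

*Proof.* For $h\le1$, the derivative of $\psi_h$ in $y$ lies in $[0,2]$ on the strip, and
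$$\eta_h=2^{-10}\min\{h^{5/4},1/N\}.$$
So Lemma 6 applies, and $\psi_h\le x$ on the strip.

The initial potential is at least the initial abscissa minus $2r$, and $2\eta_{2r}\le r$. When a climb ends at $y=-h$, the switch of potential increases its value by
$$\psi_{16h}-\psi_h\ \ge\ \tfrac12h^{5/4}\ \ge\ \tfrac14h^{5/4}+2\eta_{16h}.$$
Let $\Delta_h$ be the change of potential during climb $h$. Telescoping gives
$$\sum_{\text{climbs}}(\Delta_h+2\eta_h)+\sum_{\text{switches}}\tfrac14h^{5/4}+(\text{length of the final segment})\ \le\ g+3r.\tag{2}$$
All terms are nonnegative, so $g\ge-3r$.

The same computation, stopped at a switch, gives $h^{5/4}/4\le\omega+4\cdot10^{-3}<2^{-7}$. Thus $16h\le1$, which justifies the assumption $h\le1$ by induction.

Put $G=g+4r\ge r$. By (2), every $h$ that is used satisfies $h^{5/4}\le128G$, so $h^{3/8}\le h^{5/16}=O(G^{1/4})$. Since $r_0=\Theta(1/N)$, we also have $h^{-1/4}\le r_0^{-1/2}r_0^{1/4}=O(\sqrt N\,G^{1/4})$. Hence $1/\theta_h=O(\sqrt N\,G^{1/4})$. Lemma 6 and (2) conclude the proof. ∎

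Lemma 7 applies to every transfer of a run. Indeed, all radii lie in $[r_0,32\omega]$. Entering a call from level $\ell$ loses at most $6r_\ell$ in abscissa, and an attempt loses at most $\Lambda r_{k-1}\le\omega$. So no transfer starts to the left of $-110\omega$.

The next two lemmas assume $D\ge d_{\rm opt}$ and show that steps make progress.

**Lemma 8.** *Let $\ell<k$. If the guide of the starting station is within $r=r_\ell$ of $c$, a step of level $\ell$ on the line $y=c$ has progress at least $r$.*

*Proof.* Take $c=0$ and suppose otherwise. Then the guides of all obstacles hit lie in $[-2r,2r]$, and their total variation is at most $r$. The last attempt walks distance $\Lambda r$ without meeting a goal. We show that this is impossible.

Define the *trace* of this attempt as its horizontal segments and completed routes. By convexity, the route taken at a slanted hit satisfies $dx\ge6|dy|$ throughout. At any other hit, both routes satisfy $dx\ge-6|dy|$ throughout.

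Consider a completed route from $p$ on an obstacle $O$, say the upper one. The guide of $O$ is outside its range, which leaves two cases.

- *The guide is above the range.* Then the part of the route on the left side moves towards the guide, and the rest satisfies $dx\ge\Lambda|dy|$.
- *The guide is below the range.* Then the range has length at most $(\Lambda+2)r\le2\Lambda r$. From the end of the route to the rightmost point of $O$, the edges satisfy $dx<\Lambda|dy|$. So $O$ extends at most $3\Lambda^2r$ to the right of $p$. Its width is at least $1/N\ge5\Lambda^2r$, so it extends at least $2\Lambda^2r$ to the left of $p$. By convexity, the route leading away from the leftmost point satisfies $dx\ge\Lambda|dy|$ throughout, while the other route starts leftwards. The hit was therefore slanted, and the former route was taken.

The pieces with $dx\ge\Lambda|dy|$ have total vertical length at most $r$. Every other piece decreases the vertical distance to the guide by its own vertical length. This distance starts at most $2r$ and increases by at most $2r$ in total. Hence the trace has vertical length at most $5r$, and it moves left by at most $30r$. As no goal is met, it stays in $x<x_0+19r$, so it moves right by at most $49r$. Its length is at most $84r$.

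It remains to consider a last, unfinished hit. Wherever $dx\ge6|dy|$, the quantity $x-3|y|$ grows by at least a third of the length. If the hit is slanted, its route therefore ends or meets a goal within length $147r$.

If it is not slanted, consider the route towards the guide. On the left side, this route has vertical length at most $7r$, stays in $|y|\le5r$, and moves left by at most $42r$. Before any goal, this part has length at most $140r$ and keeps $x-3|y|\ge x_0-87r$. So the route ends or meets a goal within length $500r$.

Doubling with first budget $\varepsilon$ reaches a point at distance $\delta$ after at most $9\delta+2\varepsilon$ [1, 3]. The attempt has thus walked at most $9(84+500)r+2r<\Lambda r$, a contradiction. ∎

**Lemma 9.** *For every $\ell$, if the guide of the starting station is within $r=r_\ell$ of $c$, a step of level $\ell$ on the line $y=c$ has progress at least $r$ with probability at least $3/4$.*

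*Proof.* We use induction, with Lemma 8 for $\ell<k$. Let $\ell\ge k$, and consider a round starting at a station $p$ while the progress of the step is less than $r$. The guide $y^*$ of $p$ lies in $[c-2r,c+2r]$.

An $i$-tournament from $p$ *advances* if its progress is at least $\rho_i/2$. It is *accurate* if its label is within $\rho_0/2$ of $y^*$. Let $a_i$ be the probability that it advances, and $u_i\le a_i$ the probability that it is accurate and advances.

Suppose that the label is accurate, and consider the step inside the last call of the tournament. When this step starts, either the progress since $p$ is already $\rho_i/2$, or the guide is within $\rho_i$ of the label. In both cases, by induction, the tournament advances with conditional probability at least $3/4$. In particular,
$$u_0\ge\frac34\cdot\frac{\rho_0}{8r}\ge16^{-k-1}.$$

If exactly one of 32 tournaments advances, it ends furthest right. So if $a_i\le1/256$, then
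$$u_{i+1}\ \ge\ \tfrac34\cdot32\,u_i(1-a_i)^{31}\ \ge\ 21u_i.$$
By (1), some $i\le m$ has $a_i>1/256$. The progress of the round, truncated at $r$, thus has expectation at least $\pi_i\rho_i/512\ge2^{-10-m}\rho_0$.

Ignore interruptions for a moment. Until the progress of the step reaches $r$, the truncated progresses sum to at most $2r$. The expected number of rounds needed is therefore at most $2^{11+m}16^k=T/8$.

Call a trial *sterile* if it is complete and leaves the progress of the step below $r$. By Markov's inequality, each trial is sterile with conditional probability at most $1/8$. If the step ends with progress below $r$, the sterile trials outnumber the others at that time. By the gambler's ruin bound, this has probability at most $1/7$. ∎

We now prove the invariant on lengths, which holds for every guess $D$. We will use the fact that, for each constant $a$ and all $g\ge0$,
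$$(g+ar)^{5/4}\le g^{5/4}+O\big(r^{1/4}(g+r)\big).\tag{3}$$

**Lemma 10.** *There is a constant $C$ with the following property. A step of radius $r$ and random gain $g$ has length at most $\sqrt N\,(C_1g^{5/4}+Z)$, where $Z\ge0$ and $\mathbb E[Z]\le Cr^{1/4}\,\mathbb E[g+Ar]$.*

*Proof.* We use induction on the level. The constants hidden in $O(\cdot)$ do not depend on $C$.

*Base case.* Let $\ell<k$. Suppose that an attempt and its transfer have total gain $g'\ge0$. By Lemma 7, their length is at most $\Lambda r+C_1\sqrt N(g'+5\Lambda r)^{5/4}$. If a goal was met, Lemma 7 also gives $g'\ge r$. There are thus at most $1+g/r$ attempts. The claim follows from (3), the superadditivity of $t\mapsto t^{5/4}$, and $\sqrt N\,r^{1/4}=\Omega(1)$.

*Induction step.* Consider an $i$-call of gain $g'$. Its inner step has gain at most $g'+12r\le g'+A\rho_i$. By Lemma 7, induction and superadditivity, the call has length at most
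$$\sqrt N\big(C_1(g'+16r)^{5/4}+Z'\big),\qquad\text{where}\quad \mathbb E[Z']\le C\rho_i^{1/4}\,\mathbb E[g'+2A\rho_i]\tag{4}$$
conditionally on the past.

Consider a trial starting at abscissa $x_0$, with gain $\tilde g$. It has $O(1)$ calls. The last one is walked once and has gain at most $\tilde g$. All others have gain at most $Ar$. By (3), the length of the trial is at most
$$\sqrt N\Big(C_1\tilde g^{5/4}+O\big(r^{1/4}(\tilde g+Ar)\big)+(2m+1)\sum_{\text{calls}}Z'\Big).\tag{5}$$

To bound the last sum, imagine that all $T$ rounds are played without interruption. Define *clipped* gains by replacing each abscissa $x$ by $\min\{x,x_0+Ar\}$.

A $j$-tournament contains $32^{j-i}$ tournaments of index $i$, all from the same station, and $\pi_j32^{j-i}=\pi_i$. Hence a round makes at most $(m+1)\pi_i$ calls of index $i$ in expectation. Each is distributed as the last call of an $i$-tournament, so its expected clipped gain is at most that of such a tournament.

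It follows that the expected sum of the clipped gains of all calls in a round is at most $m+1$ times the expected clipped gain of the round. The clipped gains of the rounds sum to at most $Ar$. In the real trial, clipping affects only the last call. Therefore
$$\mathbb E\sum_{\text{calls}}g'\le(m+1)Ar+\mathbb E[\tilde g].$$
Since $\rho_i^{5/4}=32^i\rho_0^{5/4}$, we also have
$$\mathbb E\sum_{\text{calls}}\rho_i^{5/4}\le T(m+1)^2\rho_0^{5/4}=2^{14}(m+1)^2\,r\rho_m^{1/4}.$$
With (4) and $\rho_m^{1/4}=2^{m-k}r^{1/4}$, these two bounds yield
$$\mathbb E\sum_{\text{calls}}Z'\le C\,2^{16}(m+1)^2\,2^{m-k}\,r^{1/4}\,\mathbb E[\tilde g+Ar].\tag{6}$$

An interrupted trial gains at least $Ar$, so the step has at most $1+2g/(Ar)$ trials. Summing over trials, we get $\sum(\tilde g+Ar)\le3(g+Ar)$ and $\sum\tilde g^{5/4}\le g^{5/4}$. By (1), (5) and (6), the statement holds with
$$\mathbb E[Z]\le\big(C/2+O(1)\big)\,r^{1/4}\,\mathbb E[g+Ar].$$
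A large enough $C$ closes the induction. ∎

**Theorem 1.** *There is a randomized strategy with competitive ratio $O(\sqrt n)$ for the wall problem among convex obstacles.*

*Proof.* Gains are bounded by a constant. By Lemmas 7 and 10, a full run has expected normalized length $O(\sqrt N)$, hence expected real length $O(D\sqrt n)$.

Suppose that $D\ge d_{\rm opt}$. By Lemmas 5 and 9, with probability at least $3/4$ the main step ends on the wall or on a late obstacle. In the latter case, every obstacle hit afterwards is late.

During the transfer from $y=2\omega$ to $y=-2\omega$, consider the first moment at which the robot passes below height $y(e)$. It is on a late obstacle that was hit at height at least $y(e)$, so $y(e)$ is in the range of that obstacle. By Lemma 3, the obstacle lies to the right of $e$ at this height. The robot has thus reached the wall.

The strategy performs independent runs with $D=n,2n,4n,\dots$, and retraces its walk to $s$ after each failure. Its expected length is
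$$O(\sqrt n\,d_{\rm opt})\Big(1+\sum_{j\ge0}2^j4^{-j}\Big)=O(\sqrt n\,d_{\rm opt}).\qquad∎$$

## 4 Lower bound Ω(√n) for convex obstacles

The notation of this section is independent of Section 3.

### 4.1 A game on the line

Fix an integer $h\ge6$. The *leaves* are the $2^h$ numbers
$$3+4^{-h}\sum_{i=0}^{h-1}3\cdot4^ia_i\ \in[3,4),\qquad a_i\in\{0,1\}.$$
A *node of level $i$* is the set of leaves with given $a_i,\dots,a_{h-1}$. The nodes form a binary tree.

A player may stand on a leaf or in $(-\infty,1]\cup[6,\infty)$. A *request* names a leaf, and the player must then choose a position other than that leaf.

A *chunk* for a leaf is one request to it. A chunk for a node of positive level is a series of eight chunks, each for an independent, uniformly chosen child. The next proposition is a variant of known bounds for metrical task systems [7, 9]. We prove it in the form we need.

**Proposition 11.**

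1. *An online player who stands on a leaf when a chunk for the root begins travels an expected distance at least 1 during that chunk.*
2. *An offline player can serve $h$ independent chunks for the root, starting and ending at 3 and standing only on leaves, with expected distance at most 258.*

*Proof.* We measure distances in units of $4^{-h}$.

*Online player.* Charge $4^j$ each time the player leaves a node of level $j$. Such a node is at distance at least $2\cdot4^j\ge\sum_{a\le j}4^a$ from every position outside it. So the total charge is at most the distance travelled.

We claim that a player who starts a chunk for a node of level $i$ inside that node receives expected charge at least $4^i$ from levels up to $i$. This is clear for $i=0$.

For $i\ge1$, let $P$ be the probability that the player leaves the node during the chunk. Each of the eight sub-chunks is for the child holding the player with probability at least $(1-P)/2$. The expected charge is therefore at least $4^iP+8\cdot\frac{1-P}2\,4^{i-1}=4^i$.

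*Offline player.* Put $f_i=256/(i+16)$. We claim that $q$ chunks for a node of level $i$ can be served, from and back to its lowest leaf, at expected cost at most $4^i(f_iq+2)$. For $i=0$, a visit to the sibling leaf costs 6 per request.

For $i\ge1$, put $a=i+16$ and $X=\lfloor a^2/64\rfloor\ge a^2/128$. Split the chunks into at most $q/X+1$ groups of size at most $X$. For each group, go to the child receiving fewer sub-chunks, serve those recursively, and return.

A sum of $t$ random signs has expected absolute value at least $\sqrt{t/2}$ [14]. So in a group of size $q'$, the chosen child receives at most $4q'-\sqrt{q'}$ sub-chunks in expectation. The expected cost of the group is at most
$$6\cdot4^{i-1}+4^{i-1}\big(f_{i-1}(4q'-\sqrt{q'})+2\big)\ \le\ 4^i\big(f_{i-1}(1-2/a)\,q'+2\big).$$
The claim follows from
$$f_{i-1}\Big(1-\frac2a\Big)+\frac2X\ \le\ \frac{256}a-\frac{256}{a^2}+\frac{256}{a^2}=f_i.$$
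Taking $i=q=h$ concludes the proof. ∎

### 4.2 Embedding the game in a scene

The game has exponentially many requests, so we need exponentially many layers of obstacles. For large $n$, put
$$h=\lfloor\sqrt n/10\rfloor,\qquad J=3h,\qquad M=10h^22^J,\qquad b_j=\frac{2^{-j}}{20\sqrt n}.$$
We describe the scene before a final vertical stretch.

**Columns.** Let $w(y)=n$ for $y\le0$. Let $w(y)=n/(1-y^2)^2$ for $0\le y\le\bar y$, where $\bar y<1$ is defined by $w(\bar y)=2^Jn$. Beyond $\bar y$, continue $w$ along its tangent. Then $w$ is continuously differentiable, and $0\le w''\le24w^2/n$ on each piece.

Put $u(x,y)=1-(n-x)/w(y)$, and let *column* $t$ be the curve $u=t/M$. Column 0 passes through $s$, and column $M$ is the wall.

The *brick* of a column over an interval of heights is the parallelogram obtained by taking the chord of the column over this interval and widening it horizontally by 1 on each side.

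For $0<t<M$, column $t$ has *stage* $j\in\{0,\dots,J\}$ if $t$ is an odd multiple of $2^{J-j}$. Columns without a stage carry no bricks.

**The funnel.** For $j<J$, let $Y_j=\{y\ge-h:\ 2^jn\le w(y)\le2^{j+1}n\}$. These intervals cover $[-h,\bar y]$. Column $(2a+1)2^{J-j}$ carries a brick over each interval $[ib_j,(i+2)b_j]$, with $i\equiv a\pmod 2$, that comes within $b_j$ of $Y_j$.

**The game.** Split columns $1,\dots,M$ into $h$ *blocks* of $10h2^J$ consecutive columns. In each block, the first odd column has no request. The next $8^h$ odd columns receive the requests of an independent chunk for the root, and the remaining ones have none. Each odd column carries bricks covering the heights $[\bar y,h]$, cut at every leaf except the requested one.

**Lemma 12.** *The bricks have disjoint interiors. A brick of stage $j$ in column $t$ lies in the region $|u-t/M|\le2^{1-j}/n$, and its interior contains the part of the column with height in its range.*

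*Proof.* A brick of stage $j<J$ lies within $3b_j$ of $Y_j$. The function $\sqrt{n/w}$ is 2-Lipschitz, and it is at least $2^{-(j+1)/2}$ on $Y_j$. So, for large $n$, we have on the brick
$$0.9\cdot2^jn\le w\le2.2\cdot2^jn.$$
The chord therefore deviates horizontally from the column by at most $(2b_j)^2\max w''/8\le60nb_0^2<1/2$. For stage $J$, the column is straight and $w\ge2^Jn$. This proves the last two claims.

Bricks whose stages differ by at least 2 have disjoint ranges, by the bounds on $w$. Two distinct columns with stages in $\{j-1,j\}$ differ in $u$ by at least $2^{-j}/(10h^2)\ge10\cdot2^{-j}/n$, so their bricks are disjoint. Bricks of the same column have disjoint ranges. ∎

Let $z_t$ be the height at which the robot first reaches column $t$. The columns are first reached in order, so the walk has vertical length at least $\sum_t|z_{t+1}-z_t|$.

By Lemma 12, $z_t$ is outside the ranges of the bricks of column $t$. For odd $t$, it is thus a legal position of the game. Moreover, it is determined before any brick of a later odd column is touched.

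The *cost* of a block is the variation of $z_t$ over its columns.

**Lemma 13.** *Suppose that $|z_t|<h$ for all $t$, and that the first column of a block is not reached at a leaf. Then this block has cost at least $1/400$.*

*Proof.* That column is reached at height at most $\bar y<1$. If another odd column of the block is reached at a leaf, the cost is at least 2. So assume that every odd column $t$ of the block has $z_t\in Y_j$ for some $j=j(t)<J$.

Between columns $t$ and $t'=t+2^{J-j+2}$ lie two consecutive columns of stage $j$. Over this stretch, either $z$ leaves $[z_t-b_j,z_t+b_j]$, or it takes both an even and an odd multiple of $b_j$. Either way, its variation is at least $b_j=b_02^{-J-2}(t'-t)$.

The index $t'$ is odd, so we can iterate from the first column of the block. This covers at least $4h2^J$ columns. The cost is thus at least $hb_0\ge1/400$. ∎

**Theorem 2.** *Every randomized strategy for the wall problem has competitive ratio $\Omega(\sqrt n)$, even if all obstacles are parallelograms.*

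*Proof.* Stretch the random scene vertically by a factor $H$. We keep measuring heights before the stretch.

Fix a deterministic strategy, and let $P$ be the probability that $|z_t|\ge h$ for some $t$. By Proposition 11 and Lemma 13, each block has expected cost at least $(1-P)/400$. The expected length of the walk is therefore at least
$$H\max\{hP,\ h(1-P)/400\}\ \ge\ Hh/401.$$

An offline robot climbs column 0, which is free by Lemma 12, up to height 3. It then plays the offline strategy of Proposition 11. It changes height along even columns, and crosses odd columns horizontally between two bricks.

The expected vertical length of this path is at most $261H$. Its horizontal length is bounded by a function of $n$ alone. Choose $H$ larger than this bound, and large enough that every brick contains a disc of diameter 1. Then $\mathbb E[d_{\rm opt}]\le262H$.

Averaging over the random choices of a randomized strategy, we find a scene on which its ratio is at least $h/(401\cdot262)=\Omega(\sqrt n)$. ∎

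## 5 Perspectives

We showed that the randomized competitive ratio of the wall problem among convex obstacles is $\Theta(\sqrt n)$. The constant in our upper bound is very large, and we made no attempt to optimize it. The strategy uses randomness only in its tournaments. It is natural to ask whether ratio $O(\sqrt n)$ can also be achieved deterministically.

The scenes of Theorem 2 have exponentially many obstacles, and its proof uses the fact that the robot has no vision. It would be interesting to remove either feature. Finally, Lemma 3 is specific to the plane, so the wall problem among convex bodies in three dimensions calls for a different notion of progress.
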